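\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\g}{\gamma}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Knots in positively curved spheres]{Knots in positively curved spheres:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Fang and Mendon\c ca: a closed
codimension $2$ submanifold $K$ of a positively curved sphere $(S^n,g)$
is homeomorphic to $S^{n-2}$ and satisfies $\pi_1(S^n-K)\cong\Z$ if it is
totally geodesic and $n\ge5$, or if it has nonpositive extrinsic curvature
and $n\ge13$. Both conclusions come from one deformation of paths that
start on $K$. The same deformation shows that $K$ is topologically unknotted.
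\end{abstract}

\maketitle

\section{\bf Introduction}

Reznikov \cite{Re} showed that a nontrivial torus knot can be a closed
geodesic of a positively curved metric on $S^3$. His examples led Fang and
Mendon\c ca \cite{FM} to two questions.

\vskip 2mm
\noindent{\bf Problem 1}: {\it In higher dimensions, can a totally geodesic
submanifold of codimension $2$ in a positively curved sphere be knotted?}

\vskip 2mm
\noindent{\bf Problem 2}: {\it Suppose that a finite cyclic group acts by
isometries on a positively curved $S^n$, $n\ge5$, and that its fixed point
set has codimension $2$. Must this set be unknotted?}
\vskip 2mm

Without the curvature assumption the fixed point set can be knotted
\cite{Go}. The main theorem of \cite{FM} shows that in positive curvature
the fundamental group detects no knotting. It also covers submanifolds of
{\it nonpositive extrinsic curvature}, those whose sectional curvature is
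at most the ambient one on every tangent plane.

The proof in \cite{FM}, the only one we know of, has three separate
ingredients. Florit's theorem \cite{Fl} supplies large subspaces on which
the second fundamental form vanishes. The connectedness theorems of Wilking
\cite{Wi} and Fang--Mendon\c ca--Rong \cite{FMR} then determine the topology
of the submanifold. Finally, the knot group is computed by minimizing
length in relative homotopy classes of arcs outside a tube. In this paper
we replace all three by one index estimate and one deformation, both proved
in full.

The theorem is the following.

\begin{theorem}[Fang--Mendon\c ca]\label{main}
Let $g$ be a metric of positive sectional curvature on $S^n$, and let
$K\subset S^n$ be a closed embedded submanifold of codimension $2$. Assume
one of the following:

(1.1.1) $K$ has nonpositive extrinsic curvature and $n\ge13$;

(1.1.2) $K$ is totally geodesic and $n\ge5$.

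\noindent Then $K$ is homeomorphic to $S^{n-2}$, and $\pi_1(S^n-K)\cong\Z$.
\end{theorem}

In \cite{FM} the first case is stated for $n\ge14$; the extra dimension
comes only from rounding in Poincar\'e duality.

The idea is to treat $K$ and its complement alike. Let $B$ be either of
them, and let $f:S^k\to B$ be a map. Join a point of $K$ to the points
$f(s)$ by a family of paths in $S^n$. Now shorten the paths, keeping their
initial points in $K$ and their end points in $B$. The paths may cross $K$
freely, so no obstacle problem arises. Once they are short, $f$ lies in or
beside $K$, over a null-homotopic map into $K$. It can therefore be pushed
into a point or into a meridian.

This argument is not confined to $k=1$, so it also gives the following
stronger statement.

\begin{theorem}\label{unknot}
Under the hypotheses of Theorem \ref{main}, $S^n-K$ is homotopy equivalent
to a circle, and some homeomorphism of $S^n$ carries $K$ onto a great
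$(n-2)$-sphere.
\end{theorem}

Thus Problem 1 has a negative answer for $n\ge5$ in the topological
category. Fixed point components of isometries are totally geodesic, so
Problem 2 has a positive answer in the same category:

\begin{corollary}
For $n\ge5$, any codimension $2$ component of the fixed point set of an
isometry of a positively curved $S^n$ is a topologically unknotted sphere.
\end{corollary}

\noindent{\bf Remark 1.4}: Several of the ideas used here are old. The
variation by parallel fields is due to Synge and Frankel \cite{Fr}. Its use
in Morse theory on paths from $K$ to $K$, which is our case $B=K$, is the
method of \cite{Wi} and \cite{FMR}; see \cite{GW} for a later version. The
eigenvalue count in Lemma \ref{chord} is an easy case of Otsuki's lemma
\cite{Ot}, and such counts are familiar in the theory of saddle submanifolds
\cite{Ro}, \cite{BR}. Geodesics normal to a tube are compared with
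geodesics normal to $K$ in \cite[Lemma 2.1]{FM}. Adding a term that blows
up along a deleted set is the usual penalization device of the calculus of
variations. What appears to be new is the use of paths from $K$ to $S^n-K$,
constrained only at their ends.

\section{\bf Two variational lemmas}

From now on $K\subset(S^n,g)$ is as in Theorem \ref{main}; we do not assume
that it is connected. Put $\la=n-7$ in case (1.1.1) and $\la=n-3$ in case
(1.1.2). In both cases
$$2\la\ge n-1.$$
The energy of a path is $E(\g)=\int|\g'|^2\,dt$. A {\it chord} is a
nonconstant geodesic that meets $K$ perpendicularly at both ends. It may
also meet $K$ in between.

\begin{lemma}\label{chord}
Every chord $\g:[0,\tau]\to S^n$ belongs to a smooth family of paths $\g_v$
with both ends on $K$, defined for $v$ near $0$ in $\mathbb R^\la$, such that
$\g_0=\g$ and $E(\g_v)\le E(\g)-c|v|^2$ for some $c>0$.
\end{lemma}

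\begin{proof}
Let $\alpha$ be the second fundamental form of $K$, and for a normal vector
$\xi$ put $A_\xi=\langle\alpha(\cdot,\cdot),\xi\rangle$. We claim that
$A_\xi$ has at most two positive eigenvalues. Otherwise, take $|\xi|=1$ and
a $3$-dimensional subspace $U$ on which $A_\xi$ is positive definite. Let
$\eta\perp\xi$ be a unit normal vector, and diagonalize $A_\eta|_U$ in an
orthonormal basis. Two of the three eigenvalues have nonnegative product.
On the corresponding plane the Gauss equation gives the extrinsic curvature
$\det A_\xi+\det A_\eta>0$, a contradiction.

So each $A_\xi$ is negative semidefinite on a subspace of dimension $d$,
where $d=n-4$ in case (1.1.1) and $d=n-2$ in case (1.1.2). Choose such
subspaces for $\xi=-\g'(0)$ and for $\xi=\g'(\tau)$. The parallel fields
perpendicular to $\g$ form a space of dimension $n-1$. Those that start in
the first subspace and end in the second form a space of dimension at least
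$2d-(n-1)=\la$. For such a field $V\ne0$, and a variation along $V$ with
ends on $K$, the second variation is
$$\tfrac12E''=-\int_0^\tau\langle R(V,\g')\g',V\rangle\,dt
+A_{-\g'(0)}(V,V)+A_{\g'(\tau)}(V,V)<0.$$
To obtain $\g_v$, exponentiate a $\la$-dimensional space of these fields,
using any auxiliary metric in which $K$ is totally geodesic.
\end{proof}

We use Morse theory in the following finite-dimensional form. Critical
points may be degenerate, and the index is the number of negative
eigenvalues of the Hessian.

\begin{theorem}[{\cite[Lemma 22.5]{Mi}}]\label{milnor}
Let $F$ be a smooth function on a manifold $P$, with all sets $\{F\le b\}$
compact. Suppose that the set $C$ of absolute minima is a manifold, and that
all other critical points have index at least $m$. Then $\pi_k(P,C)=0$ for
$0\le k<m$. In particular, for these $k$ every map $S^k\to P$ is homotopic
to a map into $C$.
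\end{theorem}

Let $\rho$ be the distance from $K$, and choose $\e>0$ so that the normal
exponential map embeds the disc bundle of radius $2\e$. A {\it normal
segment} is a constant speed geodesic of length less than $\e$ that leaves
$K$ perpendicularly. Fix $p\in K$. The end points of the normal segments
from $p$ of a given positive length form a circle $\mu$, the {\it meridian}.
Up to isotopy in $S^n-K$, the length chosen does not matter.

\begin{lemma}\label{deform}
Let $0\le k<\la$. Then

(2.3.1) every map $S^k\to K$ is homotopic to the constant map $p$;

(2.3.2) every map $S^k\to S^n-K$ is homotopic to a map into $\mu$.
\end{lemma}

\begin{proof}
Let $B$ be $K$ or $S^n-K$, and let $f:S^k\to B$ be a map, which we may take
to be smooth. Choose a smooth convex function $\psi:(0,\infty)\to[0,\infty)$
that vanishes on $[\e,\infty)$ and tends to $\infty$ at $0$. The strictly
convex function $r^2+\psi(r)$ has exactly one critical point $r_0<\e$, its
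minimum. Put $\phi=0$ if $B=K$, and $\phi=\psi\circ\rho$ if $B=S^n-K$. Then
$\phi$ is smooth on $B$ and has compact sublevel sets. For paths
$\g:[0,1]\to S^n$ from $K$ to $B$, put
$$F(\g)=E(\g)+\phi(\g(1)).$$

{\it Step 1: Broken geodesics.} Since $k<n$, there is a smooth family of
paths $\sigma_s$ in $S^n$ from $p$ to $f(s)$, $s\in S^k$. Choose
$a>\max_sF(\sigma_s)$, and then $N$ so large that $\sqrt{a/N}$ is less than
the injectivity radius of $g$. As in \cite[\S16]{Mi}, let $P$ be the open set
of all $(x_0,\dots,x_N)\in K\times(S^n)^{N-1}\times B$ with
$$N\sum_{j=1}^N d(x_{j-1},x_j)^2+\phi(x_N)<a.$$
We identify such a point with the broken geodesic that passes through $x_j$
at time $j/N$. The left side is then $F$. It is smooth on $P$, and
$\{F\le b\}$ is compact for $b<a$. {\it Sampling} a path at the times $j/N$
keeps its ends and does not increase $F$. So the paths $\sigma_s$ give a map
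$\sigma:S^k\to P$.

Let $C\subset P$ be the set of absolute minima. If $B=K$, it consists of the
constant paths. If $B=S^n-K$, it consists of the normal segments of length
$r_0$, because $F(\g)\ge r^2+\psi(r)$ for $r=\rho(\g(1))$. In both cases the
initial point map $C\to K$ is a fiber bundle, and the end points of the paths
in the fiber over $p$ form $\{p\}$ or $\mu$, respectively.

{\it Step 2: Every critical point $\g\notin C$ begins with a chord.} By the
first variation formula, $\g$ is an unbroken geodesic with $\g'(0)\perp K$,
and it is not constant. If $B=K$, then also $\g'(1)\perp K$, so $\g$ is a
chord; put $\tau=1$. If $B=S^n-K$, the condition at the free end is
$$2\g'(1)=-\nabla\phi(\g(1)).$$
Hence $r=\rho(\g(1))<\e$, the vector $\g'(1)$ is a positive multiple of
$\nabla\rho$, and the length $\ell\ge r$ of $\g$ satisfies $2\ell=-\psi'(r)$.
So $\g|_{[\tau,1]}$ is a normal segment, where $\tau=1-r/\ell$. If $\tau=0$,
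then $2r+\psi'(r)=0$, so $r=r_0$ and $\g\in C$. Therefore $\tau>0$, and
$\g|_{[0,\tau]}$ is a chord.

{\it Step 3: Such a $\g$ has index at least $\la$.} Let $\g_v$ be the family
given by Lemma \ref{chord} for $\g|_{[0,\tau]}$. If $\tau<1$, extend
$\g'(\tau)/\ell$ to a local unit normal field $\xi$ on $K$, and prolong
$\g_v$ over $[\tau,1]$ by the normal segment of length $r$ in the direction
$\xi$. Neither the energy of this segment nor the value of $\phi$ at its end
depends on $v$. So in both cases
$$F(\g_v)\le F(\g)-c|v|^2.$$
Sampling gives a smooth family in $P$ through $\g$ that satisfies the same
inequality. Hence the Hessian of $F$ at $\g$ is negative definite on a
subspace of dimension $\la$.

{\it Step 4: The deformation.} By Theorem \ref{milnor}, applied to
$1/(a-F)$, the map $\sigma$ is homotopic in $P$ to a map $\sigma':S^k\to C$.
All the paths $\sigma_s$ start at $p$, so the initial points of $\sigma'$ form
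a map $S^k\to K$ homotopic to the constant $p$. Lifting this homotopy to the
bundle $C\to K$, we deform $\sigma'$ into the fiber over $p$. During these two
homotopies the end points deform $f$, within $B$, to a map into $\{p\}$ or
$\mu$.
\end{proof}

\section{\bf Proofs of Theorems 1.1 and 1.2}

We quote two results from topology. The first is also needed in \cite{FM}.
The second is used only for Theorem \ref{unknot}.

\begin{theorem}[Smale \cite{Sm}, Freedman \cite{Fd}, Perelman \cite{MT}]\label{poincare}
A closed smooth manifold homotopy equivalent to $S^m$, $m\ge3$, is
homeomorphic to $S^m$.
\end{theorem}

\begin{theorem}[Stallings \cite{St}]\label{stallings}
If a locally flat $(n-2)$-sphere in $S^n$, $n\ge5$, has complement homotopy
equivalent to a circle, then some homeomorphism of $S^n$ carries it onto a
great $(n-2)$-sphere.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
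By (2.3.1), $K$ is $(\la-1)$-connected. Since $2\la\ge n-1$, we have
$\la-1\ge\lfloor(n-2)/2\rfloor\ge1$. By Poincar\'e duality $K$ is a simply
connected homology sphere, hence a homotopy sphere. By Theorem
\ref{poincare} it is homeomorphic to $S^{n-2}$.

Alexander duality now gives $H_1(S^n-K)\cong\Z$. By (2.3.2), every loop in
$S^n-K$ is freely homotopic to a power $\mu^j$. So $\mu$ generates
$H_1(S^n-K)$, and a null-homologous loop has $j=0$ and is null-homotopic. Thus
$\pi_1(S^n-K)\cong H_1(S^n-K)\cong\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unknot}]
We first show that (2.3.2) also holds for $k=\la$. It suffices to gain one
more negative direction in Step 3 when $B=S^n-K$.

Prolong $\g_v$ in the direction obtained by turning $\xi$ through a small
angle $\theta$ in the normal plane. This does not change $F$. Fix a small
$\delta>0$, replace the part of the path over $[\tau-\delta,\tau+\delta]$ by
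the minimal geodesic between its ends, and sample. We get a smooth family in
$P$ through $\g$, on which $F$ takes values
$$G(v,\theta)\le F(\g)-c|v|^2.$$
For $v=0$, the replaced part consists of two geodesics of length $\delta\ell$
meeting at the angle $\pi-|\theta|$. By Toponogov's hinge comparison with the
Euclidean plane, its ends are at distance at most
$2\delta\ell\cos(\theta/2)$. Hence
$$G(0,\theta)\le F(\g)-2\delta\ell^2\sin^2(\theta/2).$$
The two inequalities show that the Hessian of $G$ at the origin is negative
definite. So $\g$ has index at least $\la+1$, and Step 4 applies with $k=\la$.

Let $X\simeq S^n-K$ be the complement of a thin open tube around $K$. Maps
$S^k\to\mu$ are null-homotopic for $k\ge2$, so $\pi_k(X)=0$ for
$2\le k\le\la$. Also, $\pi_1(X)\cong\Z$ is generated by $\mu$. The boundary
$\p X$ is a circle bundle over $K\cong S^{n-2}$, and $\la\le n-3$, so the same
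two statements hold for $\p X$. Thus the pair $(X,\p X)$ is $\la$-connected.
Poincar\'e--Lefschetz duality for the universal cover $\widetilde X$ gives
$$H_i(\widetilde X)\cong H^{n-i}(X,\p X;\Z[\pi_1X])=0
\qquad\text{for } i\ge n-\la.$$
By the Hurewicz theorem, $H_i(\widetilde X)=0$ for $0<i\le\la$ as well. Since
$n-\la\le\la+1$, these two ranges cover all $i>0$. So $\widetilde X$ is
contractible and $X\simeq S^1$. Theorem \ref{stallings} now shows that $K$ is
topologically unknotted.
\end{proof}

\end{document}
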